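# The minimum density of five-cycles in a tournament with a given density of triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic minimum density of directed 5-cycles in a tournament with any given density of cyclic triangles. This proves the case ℓ = 5 of a conjecture of Ma and Tang, previously known only for nearly regular tournaments. The proof attaches to the score distribution a quadrature rule whose nodes are the scores of a blow-up of a transitive tournament. The same rule also proves the Linial–Morgenstern conjecture on 4-cycles. For longer cycles we extend the known range of the Ma–Tang conjecture to a range independent of the length. We also disprove their second conjecture for every length $\ell\equiv2\pmod 4$.

## 1. Introduction

For an $n$-vertex tournament $T$, let $t(C_\ell,T)$ be the number of closed directed walks of length $\ell$, divided by $n^\ell$. All $o(1)$ terms refer to $n\to\infty$ with $\ell$ fixed.

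The asymptotic maximum of $t(C_\ell,T)$ is known for all $\ell$. See Komarov and Mackey [KM] for $\ell=5$, and Grzesik, Král', Lovász and Volec [GKLV] and Fang and Huang [FH] in general. We study the minimum when $t(C_3,T)\in[0,1/8]$ is prescribed. This is a tournament analogue of the Erdős–Rademacher problem.

For $z\in(0,1]$ put $k=\lfloor 1/z\rfloor$ and $r=1-kz$. Define a continuous function $g_\ell$ on $[0,1/8]$ by $g_\ell(0)=0$ and
$$g_\ell\Big(\frac{kz^3+r^3}{8}\Big)=\frac{kz^\ell+r^\ell}{2^\ell}.$$
To attain this pair of densities, take $k$ parts of relative size $z$ and one of size $r$, order the parts transitively, and orient each part randomly.

### Previous results

Linial and Morgenstern [LM] conjectured that
$$t(C_\ell,T)\ge g_\ell(t(C_3,T))-o(1) \tag{1}$$
for $\ell=4$. The best result I know is due to Chan, Grzesik, Král' and Noel [CGKN], who proved this when $t(C_3,T)\ge1/72$.

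Longer cycles are not considered in [LM]. They were taken up by Ma and Tang [MT], who made two conjectures.

* The first is that (1) holds whenever $\ell\not\equiv2\pmod4$. They proved it when $t(C_3,T)\ge\frac18-\frac1{10\ell^2}$. For 5-cycles this is the interval $[0.121,\,0.125]$. I know of no later improvement.
* The second is that for $\ell\equiv2\pmod4$ the minimum is obtained by replacing the random parts with carousel tournaments. This would give the value $(1-\gamma_\ell)\,g_\ell(t(C_3,T))$, where $\gamma_\ell=2\sum_{j\ge1}\big(\frac{2}{(2j-1)\pi}\big)^\ell$.

### New results

Our main result settles the 5-cycle problem.

**Theorem 1.** Every tournament satisfies $t(C_5,T)\ge g_5(t(C_3,T))-o(1)$. This is asymptotically sharp at every triangle density.

The method also settles the original conjecture.

**Theorem 2.** Every tournament satisfies $t(C_4,T)\ge g_4(t(C_3,T))-o(1)$.

For the remaining lengths we prove the following.

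**Theorem 3.** If $\ell\ge5$ and $\ell\not\equiv2\pmod4$, then (1) holds whenever $t(C_3,T)\ge1/32$.

**Theorem 4.** Let $\ell\ge6$ with $\ell\equiv2\pmod4$, and let $m\ge1$. There are densities $d$ arbitrarily close to $1/(8m^2)$, and sequences of tournaments of growing order, with $t(C_3,T)\to d$ and $\lim t(C_\ell,T)<(1-\gamma_\ell)g_\ell(d)$. Thus the second Ma–Tang conjecture is false for every such $\ell$.

The first Ma–Tang conjecture remains open for $\ell\ge7$ at triangle densities below $1/32$.

### Method

The key idea of [LM] is to write the cycle density as the second moment of a local count whose mean is fixed by the triangle density. They bound this moment by Cauchy–Schwarz against an affine function of the scores. (Their variable $Z$ is an affine function of the score difference along an edge.)

For 5-cycles the appropriate local count is the number of two-edge paths starting at a vertex. We test it against *piecewise* affine functions of the score, with knots chosen by repeated Gauss–Radau quadrature.

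We also use the following result, proved in [LM] for $\ell=4$ and in [MT, Theorem 1.4] in general. For every probability vector $(w_i)$ and every integer $\ell\ge4$,
$$\sum_i (w_i/2)^\ell\ \ge\ g_\ell\Big(\sum_i (w_i/2)^3\Big). \tag{2}$$

## 2. Weighted tournaments

A *weighted tournament* is a finite set $\Omega$ with positive vertex weights, together with a kernel $W:\Omega^2\to[0,1]$ satisfying $W(x,y)+W(y,x)=1$. Its *mass* $L$ is the total weight. Kernels act on $L^2(\Omega)$ by $(Wu)(x)=\int W(x,y)u(y)\,dy$.

Let $J$ be the all-ones kernel. Then $W+W^*=J$, so for real $u$,
$$\langle u,Wu\rangle=\tfrac12\Big(\int u\Big)^2. \tag{3}$$
Put $c_\ell(W)=\operatorname{tr}W^\ell$, and call $s=W1$ the *score*.

A tournament $T$ gives a weighted tournament of mass 1 by taking weights $1/n$ and putting $1/2$ on the diagonal. Then $0\le c_\ell(W)-t(C_\ell,T)=O_\ell(1/n)$.

Suppose $L=1$, and put $B=2W-J$, which is skew-symmetric. We have $JB^kJ=\langle1,B^k1\rangle J$, which vanishes for odd $k$. Expanding $(J+B)^\ell$ gives
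$$\begin{aligned}
8c_3&=1-3\|B1\|^2,\\
16c_4&=1-4\|B1\|^2+\operatorname{tr}B^4,\\
32c_5&=1-5\|B1\|^2+5\|B^21\|^2.
\end{aligned}\tag{4}$$
These identities use only $W+W^*=J$, not $W\ge0$. Substituting $B1=2s-1$, $B^21=4Ws-2s$ and $\langle s,Ws\rangle=1/8$ gives
$$c_3=\tfrac12-\tfrac32\|s\|^2,\qquad c_5=\tfrac52\|Ws\|^2-\tfrac18. \tag{5}$$

**The block model.** Given positive numbers $w_1,\dots,w_m$, put $x_0=0$ and
$$x_i=w_1+\dots+w_i,\qquad a_i=\frac{x_{i-1}+x_i}2,\qquad F_i=\frac{a_i^2}2+\frac{w_i^2}8.$$
The *block model* has vertices $1,\dots,m$ with weights $w_i$. Its kernel $W_0(k,l)$ equals $1$, $\frac12$ or $0$ according as $k>l$, $k=l$ or $k<l$. Direct calculation gives
$$W_01=a,\qquad W_0a=F,\qquad c_\ell(W_0)=\sum_i(w_i/2)^\ell.$$

By (2) and the uniform continuity of $g_\ell$, the lower bounds in Theorems 1 and 2 follow from the next statement. Sharpness comes from the construction in Section 1.

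**Theorem 5.** For every weighted tournament $W$ of mass 1 there is a block model $W_0$ of mass 1, depending only on the distribution of $s$, such that
$$c_3(W)=c_3(W_0),\qquad c_5(W)\ge c_5(W_0),\qquad c_4(W)\ge c_4(W_0).$$

The three assertions are proved in Sections 3, 4 and 5 respectively.

## 3. A quadrature rule for scores

Let $\mu$ be a positive measure on $\mathbb R$ of mass $L$, supported on atoms $b_1<\dots<b_n$. Write $Z_k(t)=\int(t-s)_+^k\,d\mu(s)$. Call $\mu$ a *Landau measure*, after Landau's inequalities for score sequences, if
$$\int s\,d\mu=\frac{L^2}2\qquad\text{and}\qquad Z_1(t)\le \frac{t_+^2}2\quad\text{for all }t.$$

The score distribution of a weighted tournament is a Landau measure. Indeed, if $S=\{s<t\}$ has mass $N$, then $\int_Ss\ge\langle 1_S,W1_S\rangle=N^2/2$. Hence $Z_1(t)\le tN-N^2/2\le t_+^2/2$.

For any Landau measure and any set $S$ of mass $N$, the bound $\int_S(N-s)\,d\mu\le Z_1(N)$ gives
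$$\int_S s\,d\mu\ge N^2/2. \tag{6}$$
Applying this to a single atom and to its complement shows that all atoms lie in $(0,L)$.

**Lemma 6 (peeling off a block).** Let $\mu$ be a Landau measure with $n\ge2$ atoms. There are $w\in(0,L)$, $\tau\ge\max(w,b_2)$, and a Landau measure $\tilde\mu$ of mass $L-w$ with the following properties.

1. The measure $\tilde\mu$ has fewer than $n$ atoms, and its smallest atom is $\tau-w$. Also $b_1\le w/2$.
2. Let $\nu$ be $w\delta_{w/2}$ plus the translate of $\tilde\mu$ by $w$. Then $\nu$ is a Landau measure that agrees with $\mu$ on $(\tau,\infty)$. The restrictions of $\nu$ and $\mu$ to $[0,\tau]$ have the same moments of orders 0, 1 and 2.

*Proof.* For $t>b_1$ define the continuous functions
$$\omega(t)=\frac{Z_1(t)^2}{Z_2(t)},\qquad \alpha(t)=t-\frac{Z_2(t)}{Z_1(t)}=\frac{\int s\,(t-s)_+\,d\mu}{Z_1(t)}\ \ge\ b_1.$$
At $t=b_2$ we have $\omega=\mu(\{b_1\})$ and $\alpha=b_1$, so $\alpha\ge\omega/2$ by (6).

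At $t=L$ we have $Z_1=L^2/2$. Also $Z_2=\kappa L^3/4$ for some $\kappa>1$, because $\mu$ is not a point mass. Hence $\alpha-\omega/2=\frac L2(2-\kappa-\kappa^{-1})<0$.

Choose $\tau\in[b_2,L)$ with $\alpha(\tau)=\omega(\tau)/2$, and put $w=\omega(\tau)$. Then $b_1\le w/2<\tau$ and
$$w(\tau-w/2)^k=Z_k(\tau)\qquad(k=1,2).$$
The interval $[0,\tau]$ contains at least two atoms, so strict Cauchy–Schwarz gives $\varepsilon:=\mu([0,\tau])-w>0$. Put
$$\nu=w\delta_{w/2}+\varepsilon\delta_\tau+\mu|_{(\tau,\infty)}.$$
On $[0,\tau]$, the functions $1$, $\tau-s$ and $(\tau-s)^2$ have the same integrals under $\mu$ and $\nu$. So the moments agree. In particular $\int(t-s)_+\,d\nu=Z_1(t)$ for $t\ge\tau$. For $t<\tau$ this integral is $w(t-w/2)_+\le t_+^2/2$. Thus $\nu$ is Landau.

Let $\tilde\mu$ be the translate of $\nu-w\delta_{w/2}$ by $-w$. It has fewer than $n$ atoms, and its first moment is $(L-w)^2/2$. For $t\ge\tau$,
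$$\int(t-w-s)_+\,d\tilde\mu=Z_1(t)-w(t-w/2)\le\frac{(t-w)^2}2.$$
If $\tau<w$, then taking $t=w$ would give $\varepsilon(w-\tau)\le0$. Therefore $\tau\ge w$. The integral on the left vanishes for $t<\tau$, so $\tilde\mu$ is Landau. ∎

We now define the *blocks* $w_1,\dots,w_m$ and *knots* $t_1,\dots,t_{m-1}$ of $\mu$ recursively. The point mass $L\delta_{L/2}$ has one block, of size $L$, and no knots. Otherwise set
$$w_1=w,\qquad t_1=\tau,\qquad w_{i+1}=\tilde w_i,\qquad t_{i+1}=w+\tilde t_i,$$
where tildes refer to $\tilde\mu$. The blocks sum to $L$. Let $x_i,a_i,F_i$ be the quantities of their block model. Put $t_0=0$ and $I_i=[t_{i-1},t_i]$ for $1\le i<m$.

**Lemma 7 (quadrature).** Suppose $m\ge2$. Then $t_0<\dots<t_{m-1}=a_m$, the support of $\mu$ lies in $[0,a_m]$, and
$$x_i\le t_i\le a_{i+1}\qquad(0\le i<m). \tag{7}$$
If $P$ is continuous on $[0,a_m]$ and is a polynomial of degree at most 2 on each $I_i$, then
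$$\int P\,d\mu=\sum_iw_iP(a_i). \tag{8}$$

*Proof.* We use induction on $m$. By Lemma 6, $t_1\ge x_1$, the largest atom of $\mu$ is at most that of $\nu$, and $\int P\,d\mu=\int P\,d\nu$. If $m=2$, then $\nu=w_1\delta_{a_1}+w_2\delta_{a_2}$ and $t_1=a_2$, so we are done.

If $m\ge3$, apply Lemma 6 to $\tilde\mu$. Its smallest atom $t_1-w$ is at most $\tilde a_1$ and less than $\tilde t_1$. Thus $t_1\le a_2$ and $t_1<t_2$.

The remaining assertions follow from the induction hypothesis for $\tilde\mu$. For (8), apply it to $P(w+\cdot)$, modified to the left of $t_1-w$ so that it is a single polynomial on $[0,\tilde t_1]$. The modification changes no value on the support of $\tilde\mu$ or at any $\tilde a_i$. ∎

In particular, $\mu$ and $\sum_i w_i\delta_{a_i}$ have the same moments of orders 0, 1 and 2. This is also trivially true when $m=1$. By (5), $c_3(W)=c_3(W_0)$ when $W_0$ is built from the blocks of the score distribution of $W$.

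## 4. Five-cycles

Let $\mu$ be a Landau measure with atoms $b_1<\dots<b_n$. For a real function $f$ on its support, define
$$V_f(t)=\int(t-s)_+\big(f(s)-ts\big)\,d\mu+\tfrac12Z_1(t)^2.$$
Note that $V_f(t)=0$ for $t\le b_1$.

Call $f$ *balanced* if $V_f(t)=0$ for all $t\ge b_n$. Expanding in $t$ shows that this is equivalent to
$$\int f\,d\mu=\frac{L^3}2-\int s^2\,d\mu,\qquad\int sf\,d\mu=\frac{L^4}8. \tag{9}$$
Call $f$ *feasible* if it is balanced and $V_f(b_i)\ge0$ for every $i$. When $n=1$, the only feasible function is $f=L^2/4$.

**Lemma 8.** Let $\mu$ be the score distribution of a weighted tournament $W$ of any mass. Let $f(b)$ be the average of $Ws$ over the vertices of score $b$. Then $f$ is feasible and $\|Ws\|^2\ge\int f^2\,d\mu$.

*Proof.* Put $q=(t-s)_+$ and $p=(s-t)_+=s-t+q$. By (3),
$$\langle q,Wp\rangle=\langle q,Ws-ts\rangle+\tfrac12\Big(\int q\Big)^2=V_f(t).$$
The left side is nonnegative, and it vanishes for $t\ge b_n$. The norm inequality is Cauchy–Schwarz on each score class. ∎

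For a function $h$ on the atoms and $1<i<n$, let $\Delta_ih$ be the increase in slope at $b_i$ of the piecewise linear interpolant of $h$.

**Lemma 9.** Let $n\ge2$.

(a) There is a unique feasible function minimizing $\int h^2\,d\mu$. A feasible $h$ is this minimizer if and only if
$$\Delta_ih\ge0\quad\text{and}\quad \Delta_ih\cdot V_h(b_i)=0\qquad(1<i<n). \tag{10}$$

(b) For the minimizer $h$, write the line through $(b_1,h(b_1))$ and $(b_2,h(b_2))$ as $s\mapsto\sigma s-\beta$. Then $\sigma>0$ and $\beta\ge0$.

*Proof.* (a) The functions $1$, $s$ and $(b_i-s)_+$ for $1<i<n$ form a basis of $L^2(\mu)$. Therefore $f\mapsto(V_f(b_i))_{1<i<n}$ is an affine bijection from the balanced functions onto $\mathbb R^{n-2}$. The feasible functions correspond to the nonnegative orthant.

So the feasible set is nonempty, closed and convex. It has a unique point $h$ of least norm, characterized by $\int h(f-h)\,d\mu\ge0$ for all feasible $f$.

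Any $h$ equals an affine function plus $\sum_i\Delta_ih\,(b_i-s)_+$. For balanced $f$ and $h$, (9) therefore gives
$$\int h(f-h)\,d\mu=\sum_{1<i<n}\Delta_ih\,\big(V_f(b_i)-V_h(b_i)\big).$$
For feasible $h$, this is nonnegative for all feasible $f$ exactly when (10) holds.

(b) Between consecutive atoms, (6) gives
$$V_h''(t)=\mu([0,t])^2-2\int_{[0,t]}s\,d\mu\le0.$$
Hence $V_h\ge0$ on all of $\mathbb R$, and its right derivative at any zero is nonnegative. That derivative is
$$V_h'(t+)=\int_{[0,t]}(h-ts)\,d\mu-\int s\,(t-s)_+\,d\mu+Z_1(t)\,\mu([0,t]).$$
Taking $t=b_1$ gives $h(b_1)\ge b_1^2>0$.

Let $b$ be the first atom after $b_1$ with $V_h(b)=0$. It exists because $V_h(b_n)=0$. By (10), $h(s)=\sigma s-\beta$ at all atoms in $[0,b]$. Put
$$N=\mu([0,b]),\qquad Z=Z_1(b),\qquad u=\frac1N\int_{[0,b]}s\,d\mu,\qquad v=\frac1Z\int s\,(b-s)_+\,d\mu.$$
By (6), $u\ge N/2$. Also $0<v<u$, because the weight $b-s$ is strictly decreasing and $[0,b]$ contains at least two atoms.

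The relations $V_h(b)=0$ and $V_h'(b+)\ge0$ read
$$(\sigma-b)v-\beta=-\frac Z2,\qquad(\sigma-b)u-\beta\ge Z\Big(\frac vN-1\Big).$$
Multiply the second by $v$ and subtract $u$ times the first:
$$\beta(u-v)\ge Z\Big(\frac{v^2}N-v+\frac u2\Big)\ge\frac ZN\Big(v-\frac N2\Big)^2\ge0.$$
Thus $\beta\ge0$, and $\sigma=(h(b_1)+\beta)/b_1>0$. ∎

**Proposition 10.** For every Landau measure $\mu$ and every feasible $f$,
$$\int f^2\,d\mu\ge\sum_iw_iF_i^2.$$

*Proof.* We use induction on $n$. For $n=1$ we have $f=L^2/4=F_1$. Let $n\ge2$, and let $w,\tau,\tilde\mu,\nu$ be the objects from Lemma 6 that define the blocks.

*Step 1: pass from $\mu$ to $\nu$.* Let $\lambda$ be the orthogonal projection of $f$ onto the affine functions in $L^2(\mu|_{[0,\tau]})$. Define $f_1$ on the support of $\nu$ by $f_1=\lambda$ at $w/2$ and $\tau$, and $f_1=f$ to the right of $\tau$.

Since $\mu$ and $\nu$ have equal moments up to order 2 on $[0,\tau]$,
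$$\int f^2\,d\mu\ge\int f_1^2\,d\nu,\qquad V_{f_1}(t)=V_f(t)\quad(t\ge\tau).$$
Here each $V$ is computed with its own measure. Every atom of $\nu$ except the first is at least $\tau$. So $f_1$ is feasible for $\nu$.

*Step 2: identify the minimizer for $\nu$.* Let $\tilde h$ be the feasible function of least norm for $\tilde\mu$. Define $h$ on the support of $\nu$ by
$$h(w/2)=\frac{w^2}4,\qquad h(w+s)=\tilde h(s)+ws+\frac{w^2}2\quad(s\in\operatorname{supp}\tilde\mu).$$
For $t\ge0$, put $c=w(t+w/2)$ and $\tilde Z=\int(t-s)_+\,d\tilde\mu$. Separating the atom $w/2$ from the others gives
$$V_h(w+t)=-\frac{c^2}2+\Big(\int(t-s)_+(\tilde h-ts)\,d\tilde\mu-c\tilde Z\Big)+\frac{(c+\tilde Z)^2}2=V_{\tilde h}(t).$$
Hence $h$ is feasible and $V_h(\tau)=0$. At interior atoms to the right of $\tau$, condition (10) is inherited from $\tilde h$.

It remains to check that the slope of $h$ does not decrease at $\tau$, in the case that $\tau$ is an interior atom. Consider $s\mapsto h(w+s)-ws-w^2/2$, which has the same slope changes as $h$. It agrees with $\tilde h$ on the support of $\tilde\mu$, and it equals $w^2/4>0$ at $s=-w/2$.

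By Lemma 9(b), the line extending the first segment of $\tilde h$ is negative at $-w/2$. The added point therefore lies above this line, so the slope increases at $\tau$. By Lemma 9(a), $h$ is the minimizer for $\nu$. In particular $\int f_1^2\,d\nu\ge\int h^2\,d\nu$.

*Step 3: apply the induction hypothesis.* We have $F_1=w^2/4$ and $F_{i+1}=\tilde F_i+w\tilde a_i+w^2/2$.

By Lemma 8 applied to a block model, $\tilde a_i\mapsto\tilde F_i$ is balanced for $\sum_i\tilde w_i\delta_{\tilde a_i}$. This measure has the same moments up to order 2 as $\tilde\mu$. So (9) gives
$$\int\tilde h\,d\tilde\mu=\sum_i\tilde w_i\tilde F_i,\qquad\int s\tilde h\,d\tilde\mu=\sum_i\tilde w_i\tilde a_i\tilde F_i.$$
Expanding the squares now yields
$$\int h^2\,d\nu-\sum_iw_iF_i^2=\int\tilde h^2\,d\tilde\mu-\sum_i\tilde w_i\tilde F_i^2.$$
The right side is nonnegative by induction. ∎

Lemma 8 and Proposition 10 give $\|Ws\|^2\ge\sum_iw_iF_i^2=\|W_0a\|^2$. By (5), $c_5(W)\ge c_5(W_0)$. **This proves Theorem 1.**

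## 5. Four-cycles

Let $W$ have mass 1, and let $W_0$ be the block model of its score distribution. If $m=1$, then $B1=0$, and (4) gives $c_4(W)\ge1/16=c_4(W_0)$. Assume from now on that $m\ge2$.

**Compression.** Let $\mathcal S$ be the space of continuous functions on $[0,a_m]$ that are affine on each $I_i$. By (7), $a_i\in[t_{i-1},t_i)$ for $i<m$, and $a_m=t_{m-1}$. Working from right to left, we see that any values at $a_1,\dots,a_m$ have a unique interpolant in $\mathcal S$.

Let $\Phi$ send a function on the block model to its interpolant composed with $s$. By (8), applied to products of two members of $\mathcal S$, the map $\Phi$ is an isometry into $L^2(\Omega)$. It satisfies $\Phi1=1$ and $\Phi a=s$. Consequently
$$C:=\Phi^*W\Phi-W_0\qquad\text{satisfies}\qquad C^*=-C,\quad C1=0.$$

Put $B_0=2W_0-J$, so that $\Phi^*B\Phi=B_0+2C$. For a skew-symmetric operator $M$, the trace of $M^4$ is the fourth power of its Schatten 4-norm. It is therefore convex in $M$ and does not increase under compression.

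Moreover, $\|(B_0+2\theta C)1\|=\|B1\|$ for every real $\theta$. By (4), the function $\theta\mapsto c_4(W_0+\theta C)$ is convex, and
$$c_4(W)\ge c_4(W_0+C)\ge c_4(W_0)+4\operatorname{tr}(W_0^3C). \tag{11}$$

The kernel $W_0^3$ is triangular, and $W_0^3+W_0^{*3}=W_0^2J-W_0JW_0^*+JW_0^{*2}$. Hence
$$\operatorname{tr}(W_0^3C)=\sum_{k<l}w_kw_l\,C(k,l)\,(F_k+F_l-a_ka_l). \tag{12}$$
We show that this is nonnegative by testing $W$ against nonnegative members of $\mathcal S$.

**Lemma 11.** The interpolant in $\mathcal S$ of a nonnegative nonincreasing sequence is nonnegative.

*Proof.* It suffices to treat the sequence that is 1 for $i\le k$ and 0 for $i>k$, where $k<m$. Its interpolant $\chi$ vanishes on $[t_k,a_m]$. For $i\le k$,
$$|\chi(t_{i-1})-1|=\frac{a_i-t_{i-1}}{t_i-a_i}\,|\chi(t_i)-1|\le|\chi(t_i)-1|,$$
because (7) gives $a_i-t_{i-1}\le w_i/2\le t_i-a_i$. So $|\chi-1|\le1$ at every $t_i$, and therefore $\chi\ge0$. ∎

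For $1\le j<m$, put
$$y_j=a_j-\frac{w_j^2}{4(t_j-a_j)}.$$
By (7), $y_j\ge x_{j-1}$. Let $G_j\in\mathcal S$ satisfy $G_j(a_k)=y_j-a_k$ for $k<j$, and $G_j(a_k)=0$ for $k\ge j$. Lemma 11 gives $G_j\ge0$.

Let $\varphi_j(u)$ be the length of $I_j\cap[0,u]$. This is also a nonnegative member of $\mathcal S$. Define
$$K(k,l)=\sum_{j=1}^{m-1}G_j(a_k)\,\varphi_j(a_l).$$
A nonzero term requires $k<j\le l$, so $K(k,l)=0$ for $k\ge l$. Since $W_0(k,l)=0$ for $k<l$, we obtain
$$0\le\sum_j\big\langle G_j\circ s,\ W(\varphi_j\circ s)\big\rangle=\sum_{k<l}w_kw_l\,C(k,l)\,K(k,l). \tag{13}$$

Put $Y=\sum_jy_j\varphi_j$ and $\psi_k=Y(a_k)-F_k$. For $k<l$,
$$\begin{aligned}
K(k,l)&=Y(a_l)-Y(t_k)-a_k(a_l-t_k)\\
&=Y(a_l)-Y(a_k)+(a_k-y_k)(t_k-a_k)+a_k^2-a_ka_l\\
&=F_k+F_l-a_ka_l+\psi_l-\psi_k.
\end{aligned}$$
The last step uses $(a_k-y_k)(t_k-a_k)+a_k^2=w_k^2/4+a_k^2=2F_k$.

The terms $\psi_l-\psi_k$ contribute zero to (13), because $C$ is skew-symmetric and $C1=0$. Hence (12) is nonnegative, and (11) gives $c_4(W)\ge c_4(W_0)$. **This completes the proofs of Theorems 5 and 2.**

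## 6. Proof of Theorem 3

We use the eigenvalue approach of [CGKN], [GKLV] and [MT]. Define
$$Q_\ell(x)=\sum_{k\ge1}\binom{\ell}{2k}x^{2k-2},\qquad\text{so that}\qquad(1+x)^\ell+(1-x)^\ell=2+2x^2Q_\ell(x).$$
We first show that
$$Q_\ell(x)\ge\ell\Big(1+(1+x^2)^{(\ell-3)/2}\Big)\qquad(\ell\ge5,\ 0\le x\le1). \tag{14}$$

Equality holds for $\ell=5$. For $x>0$,
$$Q_{\ell+1}-Q_\ell=\sum_{k\ge1}\binom\ell{2k-1}x^{2k-2}=\frac{(1+x)^\ell-(1-x)^\ell}{2x}.$$
Comparing coefficients shows that this is at least $\frac2{\ell-1}Q_\ell$. It is also at least $xQ_\ell$, since $(1-x)^\ell\le1$. So $Q_{\ell+1}\ge(1+u)Q_\ell$, where $u=\max\big(x,\frac2{\ell-1}\big)\le1$. Finally,
$$(1+u)^2\ge(1+u)(1+u^2)\ge(1+1/\ell)^2(1+x^2).$$
Thus (14) follows by induction, and by continuity at $x=0$.

Now let $W$ have mass 1 and $c_3(W)\ge1/32$. Put $A=4W$, and write $\operatorname{tr}A^3=2+6\xi^2$ with $\xi\ge0$.

The eigenvalues of $A$ sum to 2. Their real parts are nonnegative, because $A+A^*=4J$ is positive semidefinite. By Perron–Frobenius, the spectral radius $\rho$ is an eigenvalue.

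For an eigenvalue $a+ib$ we have $\operatorname{Re}(a+ib)^3\le a^3\le\rho^2a$. Hence $2\le\operatorname{tr}A^3\le2\rho^2$, and so $\rho=1+x$ with $0\le x\le1$. The real parts of the other eigenvalues sum to $\sigma=1-x$.

For each of these other eigenvalues $\lambda=a+ib$, put $y=(\sigma^2-a^2+3b^2)/3\ge0$. Summing $3ay=a\sigma^2-\operatorname{Re}\lambda^3$ over them gives
$$\sum ay=2(x^2-\xi^2). \tag{15}$$
In particular $\xi\le x$. We claim that each of them satisfies
$$a\sigma^{\ell-1}-\operatorname{Re}\lambda^\ell\le Q_\ell(x)\,ay. \tag{16}$$

*Real $\lambda$.* Here $0\le a\le\sigma\le1$, so $\sigma^{\ell-1}-a^{\ell-1}\le\frac{\ell-1}2(\sigma^2-a^2)\le2\ell y$. Then (16) follows from (14).

*Nonreal $\lambda$.* The conjugate is also an eigenvalue, so $a\le\sigma/2$. This gives $y\ge\max(|\lambda|^2,\sigma^2/4)$. From $\operatorname{tr}A^2\ge0$ we get $2b^2\le\rho^2+2a^2+(\sigma-2a)^2$. Hence
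$$|\lambda|^2\le\frac{\rho^2+\sigma^2}2=1+x^2.$$
Since $\ell\not\equiv2\pmod4$, we have $\operatorname{Re}(ib)^\ell\ge0$. Integrating the derivative of $z^\ell$ along the segment from $ib$ to $\lambda$ gives $\operatorname{Re}\lambda^\ell\ge-\ell a|\lambda|^{\ell-1}$. So the left side of (16) is at most
$$ay\big(4+\ell(1+x^2)^{(\ell-3)/2}\big),$$
and (14) again gives (16).

Summing (16) and using (15),
$$\operatorname{tr}A^\ell\ge\rho^\ell+\sigma^\ell-2(x^2-\xi^2)Q_\ell(x)=2+2\xi^2Q_\ell(x)\ge(1+\xi)^\ell+(1-\xi)^\ell.$$
The last expression is $4^\ell g_\ell(c_3(W))$. Thus $c_\ell(W)\ge g_\ell(c_3(W))$, and Theorem 3 follows. ∎

## 7. Proof of Theorem 4

Here we use kernels $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. Sampling from such a kernel gives tournaments with $t(C_k,T)\to\operatorname{tr}W^k$ for every $k\ge3$; see [GKLV].

The carousel arises from the transitive tournament by switching signs, as used in [FH]. We choose a slightly irregular switching.

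Let $S(x,y)=\operatorname{sgn}(x-y)$. Its eigenfunctions $e^{i\pi(2j-1)x}$, for $j\in\mathbb Z$, form an orthonormal basis, with eigenvalues $2/(i\pi(2j-1))$. Thus $\operatorname{tr}S^\ell=-\gamma_\ell$ for $\ell\equiv2\pmod4$.

For odd $q$, define
$$B_q(x,y)=(-1)^{\lfloor qx\rfloor+\lfloor qy\rfloor}S(x,y),\qquad W_q=\frac{J+B_q}2.$$
The operator $B_q$ is unitarily equivalent to $S$, so $\operatorname{tr}B_q^\ell=-\gamma_\ell$.

Because $q$ is odd, every $k\in\{0,\dots,q-1\}$ satisfies
$$\sum_{0\le j<k}(-1)^j=\sum_{k<j<q}(-1)^j.$$
So when $B_q$ acts on a function of period $1/q$, the contributions of the intervals not containing $x$ cancel. That is, $B_q$ sends $h(\{qx\})$ to $q^{-1}(Sh)(\{qx\})$, where braces denote fractional part. It follows that
$$\langle1,B_q^k1\rangle=q^{-k}\langle1,S^k1\rangle.$$
This is zero for odd $k$, and equals $-1/(3q^2)$ for $k=2$. Expanding as in (4) gives
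$$8c_3(W_q)=1-q^{-2},\qquad 2^\ell c_\ell(W_q)=1-\gamma_\ell-\frac{\ell}{3q^2}+O(q^{-4}).$$

Let $U$ consist of $m$ transitively ordered copies of $W_q$, each of mass $1/m$. Then $c_k(U)=m^{1-k}c_k(W_q)$, so
$$d:=c_3(U)=\frac{1-q^{-2}}{8m^2}.$$
Fix $m$ and $\ell$, and let $q\to\infty$. The vector defining $g_\ell(d)$ has $m$ entries $(1-r)/m$ and one entry $r$, where $r=\frac1{3q^2}+O(q^{-4})$. Hence
$$2^\ell m^{\ell-1}g_\ell(d)=1-\frac\ell{3q^2}+O(q^{-4}).$$
Therefore
$$2^\ell m^{\ell-1}\big(c_\ell(U)-(1-\gamma_\ell)g_\ell(d)\big)=-\frac{\ell\gamma_\ell}{3q^2}+O(q^{-4}).$$
This is negative for all large odd $q$, and $d\to1/(8m^2)$. ∎
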